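\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\Bdr}{B_{\mathrm{dR}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Br}{Br}

\title[Limit of torsion de Rham representations]{Limit of torsion de Rham Galois representations with unbounded weights and conductors}
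\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a lattice in a $p$-adic Galois representation of a $p$-adic field. Suppose that $T/p^nT$ is a quotient of a de Rham lattice with Hodge--Tate weights in $[-h(n),0]$ which becomes semi-stable over an extension of conductor $u(n)$. When $h(n)\to\infty$ and $h(n)=o(n)$, we prove that $T$ is de Rham as soon as $\limsup h(n)u(n)/n<1$. This is optimal in a strong sense: \emph{every} $T$ has such lifts with $h(n)u(n)/n\to 1$. We also treat bounded weights, where we extend Sen's ramification theorem, and we deduce a limit theorem which restricts only the weights and the ranks of the lifts.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$ and a perfect field $k$ of characteristic $p$. Put $K_0=W(k)[1/p]$, and let $K/K_0$ be finite and totally ramified, with absolute Galois group $G_K$. Throughout the paper, $T$ is a finite free $\Zp$-representation of $G_K$ of rank $d$, and $V=T[1/p]$. A \emph{loose lift} of $T/p^nT$ is a finite free $\Zp$-representation $\Lambda$ of $G_K$, of any rank, which surjects onto $T/p^nT$. One calls $T/p^nT$ \emph{torsion semi-stable of weight $h$} if it has a semi-stable loose lift with Hodge--Tate weights in $[-h,0]$.

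\begin{thm}[\cite{Liu07}, \cite{Gao}]\label{thm: known}
Suppose $T/p^nT$ is torsion semi-stable of weight $h(n)$ for all $n$. If $h(n)$ is bounded, or more generally if $h(n)<\frac{1}{2d}\log_{16}n$ for $n\gg0$, then $V$ is semi-stable.
\end{thm}

The bounded case is a conjecture of Fontaine \cite{Fon97}, proved by T.~Liu. The logarithmic case is due to Gao, who was answering a question of R.~Liu. Some growth condition is needed: when $k$ is finite, Gao and T.~Liu \cite{GL20} showed that the hypothesis holds for every $T$ with some $h(n)=O(n)$.

In Theorem \ref{thm: known}, all the lifts are semi-stable over one fixed field. This rules out lifts coming from automorphic forms of growing level at $p$, or from varieties of worse and worse reduction. The restriction cannot simply be dropped, since $T/p^nT$ is always a quotient of a permutation representation, which is de Rham of weight $0$. We therefore keep track of the field of semi-stability. Let $(G^u)_{u\ge 0}$ be the ramification filtration of $G_{K_0}$ in the upper numbering.

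\begin{defn}\label{def: main}
Let $h,u\ge0$ be integers. We say that $T/p^nT$ is torsion de Rham of weight $h$ and conductor $u$ if it has a loose lift with Hodge--Tate weights in $[-h,0]$ which becomes semi-stable over a finite extension $L/K$ with $G^u\subset G_L$. We write $u_T(h,n)$ for the smallest such $u$.
\end{defn}

\begin{question}
How fast may the weight and the conductor of $T/p^nT$ grow, if we want to conclude that $V$ is de Rham?
\end{question}

Our main theorem gives the exact answer for unbounded weights.

\begin{thm}\label{thm: main}
Suppose $h(n)\to\infty$ and $h(n)=o(n)$. Then
\[
\limsup_{n\to\infty}\frac{h(n)\,u_T(h(n),n)}{n}=
\begin{cases}
0&\text{if $V$ is de Rham with weights $\le 0$,}\\
1&\text{otherwise.}
\end{cases}
\]
In particular, if $T/p^nT$ is torsion de Rham of weight $h(n)$ and conductor $u(n)$ for $n\gg0$, and $\limsup h(n)u(n)/n<1$, then $V$ is de Rham.
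\end{thm}

So the threshold is the hyperbola $hu=n$. It does not depend on $p$, $K$ or $d$, and every representation which is not de Rham lies on it. For a fixed weight we have the following.

\begin{thm}\label{thm: fixed}
Fix $h\ge0$, and suppose that $V$ is not a de Rham representation with weights in $[-h,0]$. Then
\[
\frac{n}{2h+1}-O(1)\ \le\ u_T(h,n)\ \le\ \frac{n}{h+1}+O(1).
\]
If $V$ is not a Hodge--Tate representation with weights in $[-h,0]$, then
\[
u_T(h,n)=\frac{n}{h+1}+O(1).
\]
\end{thm}

For $h=0$, this says that the highest ramification break of $T/p^nT$ is either bounded or $n+O(1)$. That case follows from Sen's theorem on ramification in $p$-adic Lie extensions \cite{Sen72}, one half of which we use in the proof.

The conductor of a de Rham lattice is controlled by its rank. This leads to a limit theorem with no hypothesis on the inertial types of the lifts.

\begin{thm}\label{thm: rank}
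Suppose $h(n)=o(n)$, and for $n\gg0$ let $\Lambda_n$ be a de Rham loose lift of $T/p^nT$ with weights in $[-h(n),0]$. Assume one of the following:
\begin{enumerate}
\item $h(n)\to\infty$ and $\limsup\, h(n)\log_p(\rk\Lambda_n)/n<1$;
\item $\limsup\,(2h(n)+1)\log_p(\rk\Lambda_n)/n<1$.
\end{enumerate}
Then $V$ is de Rham. The constant $1$ in \textup{(1)} cannot be increased.
\end{thm}

When the weight is bounded, the ranks may thus grow exponentially. For example:

\begin{cor}\label{cor: geom}
Fix $i\ge0$. Suppose that for infinitely many $n$, the module $T/p^nT$ is a subquotient of a stable lattice in $H^i_{\text{\rm\'et}}(X_{n,\overline K},\Qp)$, where $X_n$ is a smooth proper variety over $K$ with arbitrary reduction. If the Betti numbers satisfy $b_i(X_n)=o(p^{n/(2i+1)})$, then $V$ is de Rham.
\end{cor}

The proofs have two independent parts. The lower bounds all come from one inequality (Proposition \ref{prop: key}): if $T/p^nT$ has weight $h$ and conductor $u$, then a polynomial of degree $h+\kappa$ in Fontaine's connection modulo $t^\kappa$ is divisible by $p^{\,n-(h+\kappa)(u+c)}$. Polynomials of this kind were used by Berger and Colmez \cite{BC08} to cut out de Rham loci in families. To control the denominators uniformly in the field of semi-stability, we work on a disc of radius about $p^{-u}$ around the de Rham point. The relation between such radii and conductors is due to Colmez \cite{Col08}; see also Gao and Wang \cite{GW26}. For the upper bounds, we use that $G^u$ is a free pro-$p$ group to carry out a non-commutative Newton interpolation at the characters $\chi^{-h},\dots,\chi^{0}$. The lifts so obtained are potentially crystalline.

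Let us also say what is not proved. For a fixed weight, and for $V$ Hodge--Tate with weights in $[-h,0]$ but not de Rham, we do not know where $u_T(h,n)$ lies between the two bounds of Theorem \ref{thm: fixed}. Our conclusion is that $V$ is de Rham, or equivalently potentially semi-stable; we do not study its inertial type. Finally, we give no application to the local-global compatibility problems discussed in \cite{Gao}, in which the weights grow exponentially.

\textbf{Notations}: Let $C$ be the completion of $\overline K$, with valuation $v$ normalized by $v(p)=1$. Let $\chi$ be the cyclotomic character; its Hodge--Tate weight is $1$. Let $A=W(\cO_C^\flat)\subset\Bdr^+$, and let $\theta\colon\Bdr^+\to C$ be the usual map. Fix a compatible system $\varepsilon\in\cO_C^\flat$ of primitive $p$-power roots of unity, and put
\[
\mu=[\varepsilon]-1,\qquad \xi=\mu/\varphi^{-1}(\mu),\qquad t=\log[\varepsilon].
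\]
Then $\xi$ generates $A\cap\ker\theta$. All Galois actions and cochains are continuous.

\section{Ramification and integral $p$-adic Hodge theory}

This section contains the estimates that we need. They must hold uniformly in the field of semi-stability, so we give explicit (and far from optimal) constants.

\subsection{Fields of level $m$}

We use the following facts from \cite[Ch.~IV]{Ser79}, in which $m\geq1$ is an integer.
\begin{itemize}
\item[(R1)] We have $\chi(G^m)=1+p^m\Zp$, and the different of $K_0(\mu_{p^m})/K_0$ has valuation $\ge m-1$.
\item[(R2)] If $G^m\subset G_L$, then the different of $L/K_0$ has valuation $\le m+1$.
\item[(R3)] For $E/K_0$ finite of ramification index $e_E$, put $G_E^{[x]}=G_E^{e_Ex}$. If $E/K_0$ is tame and $x>0$, then $G_E^{[x]}=G^x$. If $E'/E$ is cyclic of degree $p$ and $x>2$, then $G_E^{[x]}\subset G_{E'}^{[x-1]}$.
\end{itemize}
For the last assertion, note that the break $b$ of a ramified $E'/E$ is at most $pe_E/(p-1)$, and that $\psi_{E'/E}(y)=py-(p-1)b\ge p(y-e_E)$ for $y>b$.

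\begin{defn}
Let $m\ge5$. A finite extension $L/K$ has level $m$ if $\mu_{p^m}\subset L$ and $G^m\subset G_L$.
\end{defn}

For such an $L$ we have $\chi(G_L)=1+p^m\Zp$. We always write $H=G_L\cap\ker\chi$, and we fix $\gamma\in G_L$ with $\chi(\gamma)=1+p^m$. The next lemma is a uniform version of estimates of Tate \cite{Tat67}.

\begin{lemma}\label{lem: Tate}
Let $L$ have level $m$, and let $a\in\Z$.
\begin{enumerate}
\item Let $U\in1+p^5\Mat_s(\cO_L)$ and $x\in C^s$. Suppose that $(g-1)x\in p^a\cO_C^s$ for all $g\in H$, and that $U\gamma(x)-x\in L^s+p^a\cO_C^s$. Then $x\in L^s+p^{a-8}\cO_C^s$.
\item Let $j\ge1$ and $x\in C$. If $\chi(g)^jg(x)-x\in p^a\cO_C$ for all $g\in G_L$, then $v(x)\ge a-m-8-v(j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\ge m$ let $L_i=L(\mu_{p^i})$, and let $L_\infty=\bigcup L_i$. The extension $L_i/L$ has degree $p^{i-m}$. By (R1) and (R2), its different has valuation $\ge i-m-2$. Hence the normalized trace $\tr\colon L_\infty\to L$ sends $\cO_{L_\infty}$ into $p^{-2}\cO_L$. We also use the theorem of Ax \cite{Ax70}: an element of $C$ which is fixed modulo $p^b\cO_C$ by a closed subgroup is congruent modulo $p^{b-2}\cO_C$ to an element of $\overline K$ fixed by that subgroup. Combining the two facts, for $y\in L_\infty$ and $b\in\Z$ we get
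\begin{equation}\label{eq: Tate}
\tr y=0\ \text{ and }\ v((\gamma-1)y)\ge b\quad\Longrightarrow\quad v(y)\ge b-4.
\end{equation}

(1) Choose $x'\in L_\infty^s$ with $v(x-x')\ge a-2$, and put $y=x'-\tr x'$. The operator $1-\tr$ commutes with $U\gamma$ and kills $L^s$, so $v((U\gamma-1)y)\ge a-4$. If $y\neq0$, let $b=\lfloor v(y)\rfloor$. Then $v((\gamma-1)y)\ge\min(a-4,b+5)$, and \eqref{eq: Tate} gives $b\ge\min(a-8,b+1)$. Thus $v(y)\ge a-8$.

(2) Apply (1) with $U=\chi(\gamma)^j$ to find $y\in L$ with $v(x-y)\ge a-8$. Then $v((U-1)y)\ge a-8$, while $v(U-1)=m+v(j)$.
\end{proof}

\subsection{Convergent periods}

For an integer $r\ge2$, let
\[
A_r=\Big\{\sum_{j\ge0}a_j(\mu/p^r)^j\ :\ a_j\in A\Big\}\subset\Bdr^+,\qquad z=t/p^r .
\]
These are $G_K$-stable subrings, increasing with $r$. The union of the rings $A_r[1/p]$ is the convergent de Rham period ring of \cite{Col08, GW26}.

\begin{lemma}\label{lem: Ar}
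We have $\mu A_r=tA_r$ and $\xi/p^{r-1}\in zA_r$. The ring $A_r$ is $z$-adically complete, $A_r/zA_r=\cO_C$, and $A_r\cap t^j\Bdr^+=z^jA_r$ for all $j\geq 0$. In particular, $A_r/z^jA_r$ has no $p$-torsion.
\end{lemma}

\begin{proof}
By definition, $A_r$ is complete for the $(\mu/p^r)$-adic topology. So $t/\mu=\sum_j(-\mu)^j/(j+1)\in1+(\mu/p^r)A_r$ is a unit. We can write $p=\xi+a\varphi^{-1}(\mu)$ with $a\in A$. Then $w=\xi/p$ satisfies $w=w^2+a\mu/p^2$, and iterating this equation gives $w\in(\mu/p^2)A_2$. Hence $\xi/p^{r-1}\in zA_r$. It follows that $A_r\cap\ker\theta=\xi A+zA_r=zA_r$, and the remaining claims follow by induction on $j$.
\end{proof}

\emph{From now on, whenever $L$ has level $m$, we take $r=m+10$.}

\begin{lemma}\label{lem: inv}
Let $L$ have level $m$. Let $M$ be a finite free $A$-module with a semi-linear $G_L$-action, such that $M/\xi M$ has a $G_L$-invariant $\cO_C$-basis. Then each element of $(M/\xi M)^{G_L}$ lifts to $(M\otimes_AA_r)^{G_L}$.
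\end{lemma}

\begin{proof}
Since $\mu_p\subset L$, the module $\xi^jM/\xi^{j+1}M$ is a direct sum of copies of $\cO_C(j)$. We have $H^1(G_L,C(j))=0$ for $j\ge1$ \cite{Tat67}, so the given element has an invariant lift $x\in M\otimes_A\Bdr^+$.

Put $a_j=j(m+8)+v(j!)$. We construct $x_j\in p^{-a_j}\xi^jM$ such that $x\equiv x_0+\dots+x_j\pmod{\xi^{j+1}}$. The existence of $x_0$ is clear. Let $j\ge1$ and $y=x_0+\dots+x_{j-1}$. For $g\in G_L$, the element $(g-1)(x-y)=-(g-1)y$ lies in $p^{-a_{j-1}}M$ and is divisible by $\xi^j$. So it lies in $p^{-a_{j-1}}\xi^jM$. Now Lemma \ref{lem: Tate}(2), applied to the coordinates of $x-y$ modulo $\xi^{j+1}$, provides $x_j$.

Since $a_j\le j(r-1)$, Lemma \ref{lem: Ar} gives $x_j\in z^j(M\otimes_AA_r)$. Hence $x=\sum x_j$ belongs to $M\otimes_AA_r$.
\end{proof}

\begin{cor}\label{cor: flat}
If $L$ has level $m$, then $\cO_L[\![z]\!]\subset A_r$. For all $a,\ell\ge1$, the ring $A_r/(p^a,z^\ell)$ is faithfully flat over $\cO_L[\![z]\!]/(p^a,z^\ell)$.
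\end{cor}

\begin{proof}
The first claim is the case $M=A$ of Lemma \ref{lem: inv}, as $(\Bdr^+)^{G_L}=L$. The module $\cO_C/p^a$ is flat over the Artinian local ring $\cO_L/p^a$, hence free. Filtering by powers of $z$, we see that any lift of a basis is a basis of $A_r/(p^a,z^\ell)$.
\end{proof}

Our only input on semi-stable lattices is the following standard consequence of the theory of Kisin modules. See \cite{Kis06}, \cite[\S3.2, \S5]{Liu07} and \cite[\S3]{Liu10}, or \cite[App.~F]{EG23}.

\begin{thm}[Kisin, T.~Liu]\label{thm: BKF}
Let $L/K$ be finite, and let $\Lambda$ be a stable lattice in a semi-stable representation of $G_L$ with weights in $[-h,0]$. There is a $G_L$-stable finite free $A$-module $M$ with
\[
\mu^h(\Lambda\otimes_{\Zp} A)\subset M\subset\Lambda\otimes_{\Zp} A,
\]
such that $M/\xi M$ has a $G_L$-invariant $\cO_C$-basis.
\end{thm}

Here $M=A\otimes_{\varphi,\mathfrak S}\mathfrak M$, where $\mathfrak M$ is the Kisin module of $\Lambda$. The invariant basis comes from the de Rham specialization of $\varphi^*\mathfrak M$, which is an $\cO_L$-lattice in $(\Lambda\otimes\Bdr)^{G_L}$.

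\begin{cor}\label{cor: periods}
In Theorem \ref{thm: BKF}, suppose that $L$ has level $m$. Then the $A_r$-span of $(\Lambda\otimes A_r)^{G_L}$ contains $t^h(\Lambda\otimes A_r)$.
\end{cor}

\begin{proof}
By Lemma \ref{lem: inv} and Nakayama's lemma, $M\otimes_AA_r$ has an invariant basis. Now use $\mu A_r=tA_r$.
\end{proof}

\subsection{Fontaine's connection}

We return to the fixed representation $V$. The following is part of \cite[Thm.~A]{GW26}. It also follows from the overconvergence theorem \cite{CC98}, by applying the localization maps of \cite{Ber02} to a basis of the overconvergent $(\varphi,\Gamma)$-module of $V$.

\begin{thm}\label{thm: decompletion}
There are integers $m_0,r_0$ and elements $e_1,\dots,e_d\in T\otimes A_{r_0}$ with the following properties. They are fixed by $G_K\cap\ker\chi$, and they form a $\Bdr^+$-basis of $V\otimes\Bdr^+$. With $K'=K(\mu_{p^{m_0}})$, the module $D=\bigoplus_iK'[\![t]\!]e_i$ is $G_K$-stable.
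\end{thm}

We fix such a basis. Let $\nabla=\lim_{\chi(g)\to1}(g-1)/\log\chi(g)$ be Fontaine's connection on $D$ \cite{Fon04}. It is $K'$-linear, it satisfies $\nabla(tx)=t(\nabla+1)x$, and it induces the Sen operator \cite{Sen80} on $D/tD$. For $h\ge0$ and $\kappa\ge1$, put
\[
Q_{h,\kappa}=\prod_{j=-h}^{\kappa-1}(\nabla-j)\ \in\End_{K'}(D/t^\kappa D).
\]
For an endomorphism $Q$ of $D/t^\kappa D$, let $v(Q)$ be the least valuation of its matrix entries in the basis $(t^je_i)$.

\begin{lemma}\label{lem: criterion}
If $Q_{h,1}=0$, then $V$ is Hodge--Tate with weights in $[-h,0]$. If $Q_{h,h+1}=0$, then $V$ is de Rham with weights in $[-h,0]$.
\end{lemma}

\begin{proof}
The first claim is Sen's criterion. Suppose $Q_{h,h+1}=0$. Then $\nabla$ is diagonalizable on $D/t^{h+1}D$, with integer eigenvalues in $[-h,h]$. If $s$ is a Sen weight, both $s$ and $s+h$ are among these eigenvalues, so $s\in[-h,0]$. Choose a basis $f_1,\dots,f_d$ of $D$ with $(\nabla+w_i)f_i\in t^{h+1}D$, where $0\le w_i\le h$. The eigenvalues of $\nabla+w_i$ on $t^jD/t^{j+1}D$ are positive for $j>h$, so this operator is bijective on $t^{h+1}D$. We can therefore adjust $f_i$ so that $\nabla(t^{w_i}f_i)=0$. The elements $t^{w_i}f_i$ are then fixed by an open subgroup of $G_K$, and they form a basis of $V\otimes\Bdr$.
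\end{proof}

\begin{lemma}\label{lem: lattice}
There is an integer $c_1\ge m_0$ with the following property. Let $L$ have level $m\ge c_1+5$, and put
\[
\cD=\bigoplus_i\cO_L[\![z]\!]e_i\ \subset\ \cW=\bigoplus_iA_re_i .
\]
Then:
\begin{enumerate}
\item $p^{c_1}(T\otimes A_r)\subset\cW\subset T\otimes A_r$;
\item $p^{c_1}\nabla$, extended $L$-linearly, preserves $\cD$;
\item $\cD$ and $\cW$ are $G_L$-stable, and $(\gamma-1)\cD\subset p^5\cD$;
\item $\gamma-1=\alpha\circ p^m\nabla$ on $\cD$, for an $\cO_L$-linear automorphism $\alpha$ of $\cD$ with $\alpha(z^j\cD)=z^j\cD$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X\in\Mat_d(A_{r_0})$ express $(e_i)$ in a basis of $T$. Since $\theta(\det X)\ne0$, there are $a\in A$ and $b\ge0$ with $a\det X\in p^b+(t/p^{r_0})A_{r_0}$. For $r_1\ge r_0+b$, this element is $p^b$ times a unit of $A_{r_1}$. Hence $p^bX^{-1}\in\Mat_d(A_{r_1})$, which gives (1).

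By Corollary \ref{cor: flat}, we can enlarge $r_1$ so that $\cO_{K'}\subset A_{r_1}$. Removing constant terms one at a time, we find $K'[\![t]\!]\cap A_{r_1}=\cO_{K'}[\![t/p^{r_1}]\!]$. Choose $\gamma_0\in G_{K'}$ with $1\ne\chi(\gamma_0)\in 1+p^2\Zp$, such that its matrix $U_0$ in the basis $(e_i)$ has constant term $\equiv1\pmod{p^2}$. The entries of $p^bU_0$ lie in $K'[\![t]\!]\cap A_{r_1}$. So for $r\ge r_1+b+2$ we have
\[
U_0\in1+p^2\Mat_d(\cO_{K'}[\![z]\!]).
\]
It follows that $\gamma_0$ preserves $\cD'=\bigoplus\cO_{K'}[\![z]\!]e_i$ and acts trivially on $\cD'/p^2\cD'$. Hence $\log\gamma_0=\log\chi(\gamma_0)\nabla$ preserves $\cD'$. Moreover, each $g\in G_{K'}$ with $\chi(g)\in\chi(\gamma_0)^{\Zp}$ acts on $\cD'$ as $\exp(\log\chi(g)\nabla)$.

Now take $c_1\ge\max\{m_0,\,r_1+b+2,\,v(\log\chi(\gamma_0))\}$. Since $\cD=\cO_L\otimes_{\cO_{K'}}\cD'$, we get (2). Also $\gamma=\exp Y$ on $\cD$, where $Y=\log(1+p^m)\nabla\in p^5\End(\cD)$. The identity $\exp Y-1=(1+Y/2!+\cdots)Y$ gives (3) and (4).
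\end{proof}

\section{Limit of torsion de Rham representations}

We now prove the lower bounds. They rest on the following estimate, whose proof is given after that of Theorem \ref{thm: limit}.

\begin{prop}\label{prop: key}
There is a constant $c$, depending only on $T$ and the basis $(e_i)$, such that the following holds. If $T/p^nT$ is torsion de Rham of weight $h$ and conductor $u$, then
\[
v(Q_{h,\kappa})\ \ge\ n-(h+\kappa)(u+c)\qquad\text{for all }\kappa\ge1 .
\]
\end{prop}

\begin{thm}\label{thm: limit}
Suppose that $h(n)=o(n)$, and that $T/p^nT$ is torsion de Rham of weight $h(n)$ and conductor $u(n)$ for $n\gg0$. Assume one of the following:
\begin{enumerate}
\item $h(n)\to\infty$ and $\limsup h(n)u(n)/n<1$;
\item $\limsup\,(2h(n)+1)u(n)/n<1$.
\end{enumerate}
Then $V$ is de Rham with weights $\le0$.
\end{thm}

\begin{proof}
Let $\kappa\ge1$ be a fixed integer such that $\kappa\le h(n)+1$ for $n\gg0$. Under either hypothesis, $\limsup\,(h(n)+\kappa)(u(n)+c)/n<1$. So by Proposition \ref{prop: key} there is $\eta>0$ with
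\begin{equation}\label{eq: small}
v(Q_{h(n),\kappa})\ge\eta n\qquad(n\gg0).
\end{equation}

We first take $\kappa=1$. Let $s$ be a Sen weight of $V$. By \eqref{eq: small} we have $\sum_{j=0}^{h(n)}v(s+j)\ge\eta n$. Let $j_n$ be an index for which $v(s+j)$ is largest. For $j\ne j_n$ we have $v(s+j)\le v(j-j_n)$, so these other terms add up to at most
\[
v\big(j_n!\,(h(n)-j_n)!\big)\le h(n).
\]
Hence $v(s+j_n)\ge\eta n/2$ for $n\gg0$. Then the integer $j_{n+1}-j_n$ has valuation $\ge\eta n/2$ and absolute value $\le n$, so it is zero for $n\gg0$. Thus $j_n$ is eventually constant and equal to $-s$. We conclude that the Sen weights are integers in $[-w,0]$, for some $w$ with $w\le h(n)$ for $n\gg0$.

Next we take $\kappa=w+1$. For $h\ge w$, we can factor
\[
Q_{h,\kappa}=Q_{w,\kappa}B_h,\qquad B_h=\prod_{j=w+1}^h(\nabla+j).
\]
The eigenvalues of $\nabla$ on $D/t^\kappa D$ are integers in $[-w,w]$. So those of $B_h$ are positive integers dividing $(h+w)!$, and $v(\det B_h)=O(h+1)$. Since also $v(B_h)\ge-O(h+1)$, Cramer's rule gives $v(B_h^{-1})\ge-O(h+1)$. By \eqref{eq: small},
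\[
v(Q_{w,w+1})\ge\eta n-O(h(n)+1)\longrightarrow\infty .
\]
So $Q_{w,w+1}=0$, and Lemma \ref{lem: criterion} finishes the proof.
\end{proof}

To prove Proposition \ref{prop: key}, we first show that a vector of $\cW$ which is almost invariant almost lies in $\cD$.

\begin{lemma}\label{lem: decomplete}
Keep the notation of Lemma \ref{lem: lattice}. Suppose $x\in\cW$ satisfies $(g-1)x\in p^n\cW$ for all $g\in G_L$. Then for $0\le j\le n/8$,
\[
x\in\cD+z^j\cW+p^{n-8j}\cW .
\]
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. Suppose that $a=n-8j\ge8$, and that $x\equiv y+z^jw\pmod{p^a\cW}$ with $y\in\cD$ and $w\in\cW$. Then
\begin{equation}\label{eq: step}
(g-1)(z^jw)\equiv-(g-1)y\pmod{p^a\cW}\qquad(g\in G_L).
\end{equation}
We will use that $z^j\cW\cap p^a\cW=p^az^j\cW$, by Lemma \ref{lem: Ar}.

If $g\in H$, then $g$ fixes $y$ and $z$, so $(g-1)w\in p^a\cW$. For $g=\gamma$, the congruence \eqref{eq: step} shows that $(\gamma-1)y$ lies in $\cD\cap(z^j\cW+p^a\cW)$. This intersection is $z^j\cD+p^a\cD$ by Corollary \ref{cor: flat}. Hence $(\gamma-1)(z^jw)\in z^j\cD+p^a\cW$, and dividing by $z^j$ we obtain
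\[
\chi(\gamma)^j\gamma(w)-w\in\cD+p^a\cW .
\]

Let $\bar w\in\cO_C^d$ be the coordinate vector of $w$ modulo $z$, and let $\bar U$ be the matrix of $\gamma$ on $\cD/z\cD$. By Lemma \ref{lem: lattice}(3), we can apply Lemma \ref{lem: Tate}(1) to $\bar w$ with $U=\chi(\gamma)^j\bar U$. As $a\ge8$, it gives $\bar w\in\cO_L^d+p^{a-8}\cO_C^d$. That is, $w\in\cD+z\cW+p^{a-8}\cW$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: key}]
Put $m=u+c_1+5$, $r=m+10$ and $\ell=h+\kappa$. Let $\Lambda$ and $L$ be as in Definition \ref{def: main}. After adjoining $\mu_{p^m}$, we may assume that $L$ has level $m$. Write $\cD_j=\cD/z^j\cD$. The operator $Q_{h,\kappa}$ preserves the $t$-adic filtration, and $t=p^rz$. So for any $b\in\Z$,
\begin{equation}\label{eq: rescale}
Q_{h,\kappa}\cD_\kappa\subset p^b\cD_\kappa\quad\Longrightarrow\quad v(Q_{h,\kappa})\ge b-(\kappa-1)r .
\end{equation}
We will show that $v(Q_{h,\kappa})\ge n-\ell(r+8+2c_1)$, which is the proposition with $c=3c_1+23$. If $n\le8\ell$, this follows from \eqref{eq: rescale} with $b=-c_1\ell$. So we assume $a:=n-8\ell>0$.

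Apply Corollary \ref{cor: periods} to $\Lambda$. Project the invariant vectors to $(T/p^nT)\otimes A_r$, lift them to $T\otimes A_r$, and multiply them by $p^{c_1}$. By Lemma \ref{lem: lattice}(1), we obtain elements $x_i\in\cW$ such that
\[
(g-1)x_i\in p^n\cW\quad(g\in G_L),\qquad p^{c_1}t^h\cW\subset\sum_iA_rx_i+p^n\cW .
\]
By Lemma \ref{lem: decomplete}, each $x_i$ is congruent modulo $(p^a,z^\ell)$ to some $y_i\in\cD$. By faithful flatness (Corollary \ref{cor: flat}), the following relations hold in $\cD_\ell$:
\begin{equation}\label{eq: span}
(\gamma-1)y_i\in p^a\cD_\ell,\qquad p^{c_1+hr}z^h\cD_\ell\subset\sum_i\sum_{j=0}^{\ell-1}\cO_L\,z^jy_i+p^a\cD_\ell .
\end{equation}

The first relation and Lemma \ref{lem: lattice}(4) give
\[
(\nabla-j)(z^jy_i)=z^j\nabla y_i\in p^{a-m}\cD_\ell .
\]
Let $P=\prod_{j=0}^{\ell-1}(\nabla-j)$. By Lemma \ref{lem: lattice}(2), the operator $P$ maps each $z^jy_i$, and also $p^a\cD_\ell$, into $p^{a-m-c_1\ell}\cD_\ell$. So the second relation in \eqref{eq: span} gives
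\[
P(z^h\cD_\ell)\subset p^b\cD_\ell,\qquad b=a-m-c_1(\ell+1)-hr .
\]
Multiplication by $z^h$ identifies $\cD_\kappa$ with the saturated submodule $z^h\cD_\ell$ of $\cD_\ell$, and $P(z^hy)=z^hQ_{h,\kappa}(y)$. Hence $Q_{h,\kappa}\cD_\kappa\subset p^b\cD_\kappa$. By \eqref{eq: rescale},
\[
v(Q_{h,\kappa})\ge n-8\ell-m-c_1(\ell+1)-(\ell-1)r\ge n-\ell(r+8+2c_1).\qedhere
\]
\end{proof}

\begin{cor}\label{cor: lower}
Fix $h$ and $\kappa$ with $Q_{h,\kappa}\ne0$. Then $u_T(h,n)\ge n/(h+\kappa)-O(1)$.
\end{cor}

\begin{proof}
Apply Proposition \ref{prop: key}; its left hand side is finite and independent of $n$.
\end{proof}

To pass from conductors to ranks we use the next lemma, which is in the spirit of the conductor bounds of Brumer and Kramer \cite{BK94}.

\begin{lemma}\label{lem: rank}
There is a constant $c_K$ with the following property. For each non-zero de Rham $\Qp$-representation $W$ of $G_K$, there is an integer $u\le\log_p\dim W+c_K$ such that $W$ becomes semi-stable over a finite extension $L/K$ with $G^u\subset G_L$.
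\end{lemma}

\begin{proof}
After inducing to $K_0$ and changing the constant, we may assume $K=K_0$. By the $p$-adic monodromy theorem (see \cite{Ber02}), $W$ is semi-stable over a finite Galois extension $E/K_0$. The wild inertia subgroup $I$ of $\Gal(E/K_0)$ acts linearly on $D_{\mathrm{pst}}(W)$, a vector space of dimension $\dim W$ over $K_0^{\mathrm{ur}}$. If $G^u$ acts trivially on this space, we can take $L=E^{G^u}$.

Let $Y$ be an irreducible $K_0^{\mathrm{ur}}[I]$-summand of $D_{\mathrm{pst}}(W)$. Write $Y=\Ind_J^IY'$ with $Y'$ primitive, and let $J'$ be the kernel of $J$ on $Y'$. By Clifford's theorem, every abelian normal subgroup of $J/J'$ is cyclic. A $p$-group with this property has a cyclic subgroup $Z$ of index at most $2$ \cite{Roq58}. Cyclotomic polynomials of $p$-power index are irreducible over $K_0^{\mathrm{ur}}$, so $\dim Y'\ge|Z|/2$. Thus $[I:J']=p^b$ with $p^b\le4\dim W$.

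The field $E^{J'}$ is obtained from the tame extension $E^I$ by $b$ successive cyclic extensions of degree $p$. By (R3), $G^u$ fixes $E^{J'}$ when $u>b+1$. Since $G^u$ is normal, it then acts trivially on $Y$. So $u=\lfloor\log_p(4\dim W)\rfloor+2$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: rank} and Corollary \ref{cor: geom}]
The theorem follows from Lemma \ref{lem: rank} and Theorem \ref{thm: limit}, except for its last sentence, which is Example \ref{ex: rank} below.

In the corollary, the cohomology groups are de Rham with weights in $[-i,0]$. If $V$ is not de Rham, then $Q_{i,i+1}\ne0$. So Corollary \ref{cor: lower} and Lemma \ref{lem: rank} give $\log_pb_i(X_n)\ge n/(2i+1)-O(1)$, contrary to the hypothesis.
\end{proof}

\begin{example}\label{ex: rank}
Let $K=\Qp$, and let $T$ be the character $\exp(a\log\chi)$ with $a\in\Zp\setminus\Z$. It is not de Rham. Put $h=h(n)$, $s=\max\{2,\lceil n/(h+1)\rceil\}$ and $g=1+p^s$. Let $G_K$ act through $\chi$ on
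\[
\Lambda_n=\Zp[\![\Zp^\times]\!]\Big/\Big(\prod_{i=0}^h([g]-g^{-i})\Big).
\]
This lattice has rank $(h+1)(p-1)p^{s-1}$. Over $\Qp(\mu_{p^s})$, the representation $\Lambda_n[1/p]$ is a sum of characters $\chi^{-i}$ with $0\le i\le h$. Each $g^a-g^{-i}$ is divisible by $p^s$, so $\Lambda_n$ surjects onto $T/p^nT$. If $h(n)\to\infty$ and $h(n)\log h(n)=o(n)$, then $h(n)\log_p(\rk\Lambda_n)/n\to1$.
\end{example}

\section{Loose lifts of small conductor}

In this section we prove the upper bound, and complete the proofs of the theorems in the introduction.

\begin{thm}\label{thm: lift}
There is a constant $c$, depending only on $T$, with the following property. Let $h\ge0$ and $n\ge1$, and put $m=\lceil n/(h+1)\rceil+c$. Then $T/p^nT$ has a loose lift with weights in $[-h,0]$ which becomes crystalline over a finite extension $L/K$ with $G^m\subset G_L$.
\end{thm}

Let $\Lambda=\bigoplus_{i=0}^hTf_i$ be a sum of $h+1$ copies of the $\Zp$-module $T$, filtered by $\Lambda^i=\bigoplus_{j\ge i}Tf_j$. We call an action of a closed subgroup of $G_K$ on $\Lambda$ \emph{triangular} if it preserves each $\Lambda^i$ and is given by $\chi^{i-h}$ on $\Lambda^i/\Lambda^{i+1}$.

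\begin{proof}
Write $\rho$ for the action of $G_K$ on $T$. By \cite{Sen72}, applied to $\Ind_{G_K}^{G_{K_0}}T$, there is an integer $c\ge3$ such that $G^c\subset G_K$ and $G^{s+c}$ acts trivially on $T/p^sT$ for all $s\ge1$. Take $s=\lceil n/(h+1)\rceil$ and $m=s+c$. Then both $\rho$ and $\chi$ are trivial modulo $p^s$ on $G^m$. Define a surjection
\[
\pi\colon\Lambda\to T/p^nT,\qquad \pi(xf_i)=p^{si}x .
\]

Let $\mathcal G=(1+p^s\Zp)\times(1+p^s\End T)$. Let $\mathcal B$ be the group of triples $(a,\sigma,b)$, where $(a,\sigma)\in\mathcal G$ and $b$ is an automorphism of $\Lambda$ which preserves each $\Lambda^i$, acts by $a^{i-h}$ on $\Lambda^i/\Lambda^{i+1}$, and satisfies $\pi b=\sigma\pi$. Both groups are pro-$p$. The projection $\mathcal B\to\mathcal G$ is surjective. Indeed, with $f_{h+1}=0$, we can take
\[
b(xf_i)=a^{i-h}xf_i+p^{-s}(\sigma-a^{i-h})(x)f_{i+1}.
\]
The identity $\pi b=\sigma\pi$ is clear on $Tf_i$ for $i<h$, and it holds on $Tf_h$ because $s(h+1)\ge n$.

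The group $G^m$ is a closed pro-$p$ subgroup of the inertia group, which has cohomological dimension $\le 1$. So $G^m$ is a free pro-$p$ group \cite[I.4.2, II.3.3]{Ser97}, and $(\chi,\rho)\colon G^m\to\mathcal G$ lifts to $\mathcal B$. This gives a triangular action $\beta$ of $G^m$ on $\Lambda$ for which $\pi$ is equivariant.

By Lemma \ref{lem: approx} below, there are a finite extension $L/K$ with $G^m\subset G_L$ and a crystalline triangular action $\beta'$ of $G_L$ such that $\beta'\equiv\beta\pmod{p^n}$ on $G^m$. The elements $g\in G_L$ with $\pi\beta'(g)=\rho(g)\pi$ form an open subgroup containing $G^m$. So after enlarging $L$, the map $\pi$ is $G_L$-equivariant, and $\Ind_{G_L}^{G_K}\Lambda$ is a loose lift of $T/p^nT$. It is crystalline with weights in $[-h,0]$ over the Galois closure of $L/K$, and this field is fixed by the normal subgroup $G^m$.
\end{proof}

For the rest of the section, let $m\ge3$ with $G^m\subset G_K$, and let $F$ be the fixed field of $G^m$. The letter $L$ denotes a finite extension of $K$ contained in $F$.

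\begin{lemma}\label{lem: approx}
Let $\beta$ be a triangular action of $G^m$ on $\Lambda$, and let $N\ge1$. For some $L$, there is a crystalline triangular action of $G_L$ on $\Lambda$ which is congruent to $\beta$ modulo $p^N$ on $G^m$.
\end{lemma}

We first bound the obstruction groups, independently of $L$.

\begin{lemma}\label{lem: H2}
Let $j\ge2$ and $a=m+v(j-1)$. Then $p^a$ kills $H^2(G_L,\Zp(j))$ for every $L$.
\end{lemma}

\begin{proof}
Let $i\ge1$ and $L'=L(\mu_{p^i})$, with residue field $k'$. Since $G_L$ has $p$-cohomological dimension $\le2$, the corestriction
\[
\Br(L')[p^i](j-1)=H^2(G_{L'},\Z/p^i(j))\longrightarrow H^2(G_L,\Z/p^i(j))
\]
is surjective \cite[I.3.3]{Ser97}. It factors through the $G_L$-coinvariants. As $k'$ is perfect, the residue map identifies $\Br(L')[p^i]$ with $H^1(G_{k'},\Z/p^i)$ \cite[XII.3]{Ser79}, on which inertia acts trivially. By (R1), the inertia subgroup of $G_L$ contains an element $g$ with $\chi(g)=1+p^m$. So the target is killed by $(1+p^m)^{j-1}-1$, hence by $p^a$.

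Put $X=H^2(G_L,\Zp(j))$. Since $X/p^iX$ embeds in $H^2(G_L,\Z/p^i(j))$, we get $p^aX=p^{a+1}X$. But $X$ has no non-zero $p$-divisible subgroup \cite[Prop.~2.1]{Tat76}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem: approx}]
We may assume $h\ge1$. A triangular action of $G_L$ is ordinary, hence semi-stable \cite{PR94}. Its graded pieces have distinct Frobenius slopes, and the monodromy operator shifts slopes by one. So the action is crystalline as soon as all the subquotients $\Lambda^i/\Lambda^{i+2}$ are crystalline.

Let $P$ be the group of automorphisms of $\Lambda$ which preserve the filtration and are scalar on each graded piece. Let $U^j\subset P$ consist of those $b$ with $(b-1)\Lambda^i\subset\Lambda^{i+j}$ for all $i$. We prove the following claim by induction on $j\ge1$; the case $j=h$ is the lemma.
\begin{itemize}
\item For each $N$, there are $L$ and a homomorphism $\beta_j\colon G_L\to P/U^{j+1}$ with diagonal $(\chi^{i-h})_i$, which is congruent to $\beta$ modulo $p^N$ on $G^m$, and for which every $\Lambda^i/\Lambda^{i+2}$ is crystalline.
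\end{itemize}

Let $j=1$. We first note that $v(F^\times)=\mathbb Q$. Indeed, $F$ contains all tame extensions of $K_0$. By (R3), it also contains the infinitely many cyclic extensions of degree $p$ of $K_0^{\mathrm{ur}}(\mu_p)$, and their compositum is totally ramified over that field.

A homomorphism to $P/U^2$ with the given diagonal is the same as a finite collection of $1$-cocycles with values in $\Zp(1)$. Take one of the cocycles of $\beta$, and reduce it modulo $p^N$. By Hilbert's Theorem 90, it has the form $g\mapsto g(y)/y$ with $y^{p^N}\in F^\times$. Dividing $y$ by an element of $F^\times$, we may assume that $y$ is a unit. Choose $L$ containing $y^{p^N}$, and choose compatible $p$-power roots of $y$. These define a cocycle $G_L\to\Zp(1)$ which is congruent to the given one on $G^m$. Its class is the Kummer class of a unit, so it is crystalline. Doing this for each cocycle gives $\beta_1$.

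Let $j\ge2$, let $a$ be as in Lemma \ref{lem: H2}, and choose $\beta_{j-1}$ for the precision $N+a$. The group $G^m$ is the intersection of the groups $G_L$. So after enlarging $L$, the reduction of $\beta$ modulo $p^{N+a}$ extends to a homomorphism $\bar\beta$ on $G_L$. After enlarging $L$ again, $\bar\beta$ and $\beta_{j-1}$ agree modulo $p^{N+a}$ and $U^j$. Put $Z=U^j/U^{j+1}$. The pair $(\beta_{j-1},\bar\beta)$ defines a homomorphism
\[
G_L\longrightarrow(P/U^{j+1})/p^{N+a}Z ,
\]
through which $Z$ becomes a direct sum of copies of $\Zp(j)$. The obstruction to lifting this homomorphism to $P/U^{j+1}$ lies in $H^2(G_L,p^{N+a}Z)$. Its image in $H^2(G_L,p^NZ)$ is a multiple of $p^a$, hence zero by Lemma \ref{lem: H2}. Therefore the induced homomorphism to $(P/U^{j+1})/p^NZ$ lifts to $P/U^{j+1}$, and we take $\beta_j$ to be any lift.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm: main} and \ref{thm: fixed}]
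By Theorem \ref{thm: lift}, we have
\begin{equation}\label{eq: upper}
u_T(h,n)\le\frac{n}{h+1}+c+1\qquad\text{for all $h$ and $n$.}
\end{equation}
Consider Theorem \ref{thm: main}. If $V$ is de Rham with weights $\le0$, then for $n\gg0$ we can use $T$ itself as the loose lift. So $u_T(h(n),n)$ is bounded, and the upper limit is $0$. Otherwise, the upper limit is at least $1$ by Theorem \ref{thm: limit}(1), and at most $1$ by \eqref{eq: upper}.

In Theorem \ref{thm: fixed}, the upper bound is \eqref{eq: upper}. By Lemma \ref{lem: criterion}, the first hypothesis implies $Q_{h,h+1}\ne0$, and the second implies $Q_{h,1}\ne0$. The two lower bounds now follow from Corollary \ref{cor: lower}.
\end{proof}

\end{document}
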